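\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\On}{\operatorname{On}}

\title{Reachability in Three-Dimensional Branching VASS\\ Is Elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branching vector addition systems with states (BVASS) extend Petri nets with rules that add up the results of independent computations. Their reachability problem is equivalent to provability in multiplicative exponential linear logic. It was recently shown decidable, first in dimension two and then in general, by arguments that give no complexity bound. We prove that it can be solved in elementary time in dimension three, the first dimension in which reachability sets need not be semilinear. More precisely, every reachable configuration has a run whose counter values are polynomial in its norm, with a degree that is elementary in the size of the system.
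\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) is a finite automaton with nonnegative counters and no zero test. Its reachability problem is decidable~\cite{Mayr} and Ackermann-complete~\cite{LS19,CO21,Ler21}, but it is much easier when there are few counters. With two counters, reachability sets are semilinear~\cite{HP} and the problem is PSPACE-complete~\cite{Blondin}. With three counters semilinearity fails~\cite{HP}, and an elementary upper bound was only found in 2025~\cite{CJLO}.

Branching VASS (BVASS) also have rules that merge two configurations by adding their counters, so their runs are trees. They arise in linear logic~\cite{GGS}, in equational tree automata~\cite{VG} and in linguistics~\cite{Rambow}. Bizi\`ere, Hilaire, Leroux and Sutre proved that two-dimensional BVASS have effectively semilinear reachability sets~\cite{BHLS}. Bizi\`ere, Leroux and Sutre then proved decidability in every dimension~\cite{BLSsolve}. The first result rests on well-quasi-orders and the second on the existence of inductive invariants, so neither bounds the running time. To our knowledge, no upper bound has been published for any dimension above one.

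\paragraph{Contributions.}
We prove that reachability for three-dimensional BVASS is decidable in elementary time (Theorem~\ref{thm:main}). We show that a reachable configuration $q(x)$ has a run whose counters stay below $(2+\|x\|)^{f}$, where $f$ is elementary in the size of the system.

For three-dimensional VASS, each strongly connected component raises the bound on the counters only polynomially~\cite{CJLO}. Branching creates two obstacles to this approach. First, a single component can force an exponential (Example~\ref{exa:exp}), so treating the components one by one gives a tower. Second, a component receives unboundedly many side branches, whose values may occupy every order of magnitude. No threshold separates the small ones from the large ones.

We call a configuration \emph{good} if, at suitable scales, all scaled-down copies of it have runs with low counters. We show that goodness propagates from the leaves of a run to its root in an elementary number of steps, each of polynomial cost. The exponential of Example~\ref{exa:exp} is avoided by borrowing small side branches that the given run does not use. Only a bounded number of side branches are scaled, and the others are replaced by small representatives.

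\paragraph{Related Work.}
The complexity of BVASS reachability is known in dimension one~\cite{GHLT,FLLMS}, and that of coverability in general~\cite{DJLL,LazicSchmitz}. BVASS reachability sets are sections of VASS~\cite{BLSbridge}, with no known bound on the VASS. The bound of~\cite{CJLO} for three-dimensional VASS was improved to EXPSPACE~\cite{Chen} and then to PSPACE~\cite{WT}.

We borrow several ideas. Our charts combine the approximations up to a threshold of~\cite{CJLO} with the asymptotically linear sets of~\cite{Ler11,GRE}. The alternative between pumping at both ends and being confined near a plane is the scheme of~\cite{CJLO}, which builds on~\cite{Mayr}. Lemma~\ref{lem:prune} is Rackoff's argument~\cite{Rackoff}, adapted to trees as in~\cite{DJLL}. Section~\ref{sec:cones} exploits the observation, central in~\cite{BHLS}, that a cone in the quadrant can only grow by a nonnegative vector or by an axis. The proofs below rely only on textbook linear programming.

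\paragraph{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:bvass} fix notation and present the model. Section~\ref{sec:good} introduces good configurations. Section~\ref{sec:narrow} treats the parts of a run that stay near a plane and branch rarely. Section~\ref{sec:general} reduces arbitrary runs to that case and proves the theorem. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Vectors.}
We write $x(i)$ for the entries of a vector and $\|x\|$ for its maximum norm. Comparisons, congruences and $\min(x,H)$ are componentwise. A vector is \emph{positive} (\emph{negative}) on a set $J$ of coordinates if all its entries in $J$ are. A \emph{combination} of vectors is a finite sum, with repetitions allowed.

\paragraph{Linear systems.}
We use Carath\'eodory's theorem and the following facts without comment~\cite{Schrijver}. Consider a linear system with $k$ variables and integer coefficients of norm at most $K$, and let $D=(2K)^{k^{O(1)}}$. Its vertices and extreme rays are described by integers below $D$. If it is feasible, a point that violates each constraint by at most $\delta$ is within distance $D\delta$ of a solution. A vector $y$ in the lattice spanned by $k$ vectors of norm at most $K$ is obtained with coefficients of norm at most $D\|y\|$. Lastly, for a finite set $Z\subseteq\Z^J$, either some combination of $Z$ is positive on $J$, or some nonzero $p\ge0$ satisfies $p\cdot z\le0$ for all $z\in Z$.

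\begin{lemma}\label{lem:few}
Let $Z\subseteq\Z^J$, with $|J|\le3$, have all its entries at least $-s$, where $s\ge2$. If a combination of $Z$ is positive on $J$, then so is one with $s^{O(1)}$ terms.
\end{lemma}
\begin{proof}
By induction, let $\ell$ be the bound for $|J|-1$ coordinates. Suppose $z(i)>s(s+1)\ell$ for some $z\in Z$ and $i\in J$. Then we add to $z$ a number $s+1$ of copies of a combination that is positive on $J\setminus\{i\}$. Otherwise all entries are $s^{O(1)}$ and the bounds above apply.
\end{proof}

\paragraph{Colored paths.}
Consider a path whose nodes carry $\ell$ colors. A \emph{loop} is a subpath whose two ends have the same color. By jumping repeatedly to the last occurrence of the current color, we split the path into at most $\ell$ loops separated by single edges. Alternatively, \emph{cycle erasure} partitions its edges into simple cycles of colors and fewer than $\ell$ remaining edges. For a loop, no edge remains.

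\section{Branching VASS}\label{sec:bvass}

A \emph{3-BVASS} $\mathcal B$ has a finite set $Q$ of states and a finite set of rules $(p_1\cdots p_k,a,q)$, with $k\le2$, states $p_j,q$ and a displacement $a\in\Z^3$ written in binary. Rules of larger arity are easily split into binary ones. A \emph{run} is a finite tree whose nodes $v$ carry configurations $q_v(x_v)\in Q\times\N^3$. A node $v$ with children $w_1,\dots,w_k$ must follow a rule $(q_{w_1}\cdots q_{w_k},a,q_v)$ with $x_v=a+\sum_jx_{w_j}$. A configuration is \emph{reachable} if it labels the root of a run. Its \emph{cost} is the least value of $\max_v\|x_v\|$ over such runs. We fix $M\ge2$ that bounds the numbers of states and rules and the norms of displacements. We often identify a node with its configuration or its vector.

\begin{example}\label{exa:exp}
The following system uses the weak halving of Lazi\'c and Schmitz~\cite{LazicSchmitz}. Its rules are
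\begin{gather*}
(\varepsilon,(\ell,0,1),q),\quad(qq,0,p),\quad(p,(-1,1,0),p),\\
(p,0,r),\quad(r,(1,-2,0),r),\quad(r,(-1,0,0),q).
\end{gather*}
Let $s=x(1)+x(2)$. Two configurations in state $q$ with sums $s_1$ and $s_2$ produce one with $s\ge(s_1+s_2)/2-1$. By convexity, every reachable $q(x)$ satisfies $x(3)\ge2^{\ell-s}$, and $q(0,0,2^\ell)$ is reachable. Add a final state that empties the third counter. The zero vector in that state has cost at least $2^\ell$, which is doubly exponential in the size of the system. Without branching, costs are at most singly exponential~\cite{WT}.
\end{example}

\paragraph{Walks.}
An \emph{edge} of a run goes up from a child $w$ to its parent $v$. Its \emph{effect} is $x_v-x_w$, and its \emph{side} is the other child of $v$, if there is one. Effects are at least $-M$ in each coordinate. A \emph{walk} is a sequence of edges with matching states, in which each side may be replaced by another reachable configuration with the same state. Its \emph{size} is the maximum of its length and of the costs of its sides. It \emph{leads} from $y$ to $y'$ if adding the successive effects to $y$ gives nonnegative vectors and ends in $y'$. We then also say that it runs \emph{downwards} from $y'$. If a walk of length $\ell$ has effect at most $0$ in some coordinate, then its sides are at most $\ell M$ in that coordinate.

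\paragraph{Regions.}
A \emph{region} $R$ is a connected set of nodes of a run. Its \emph{inputs} are the children of its nodes that are not in $R$. Suppose each node of $R$ carries one of $n$ labels, and that the label determines the state. Fix $H,\mu\ge1$. Put $L_3=n$ and, for $j=2,1,0$,
\[
\theta_j=H+M\mu L_{j+1},\qquad L_j=L_{j+1}+3n\theta_j^3 .
\]
We define sets of coordinates $\On(v)$ bottom-up. Start from the union of $\On(w)$ over the children $w\in R$ of $v$. While the current set has $j$ elements and misses some $i$ with $x_v(i)\ge\theta_j$, add $i$. The \emph{signature} of $v$ consists of its label, $\On(v)$, and the entries of $x_v$ outside $\On(v)$. At most $L_j$ signatures have $|\On|\ge j$.

A \emph{recombination} is a tree made of a copy of a node of $R$, with its rule and its inputs, where each child in $R$ is replaced by a recombination whose root has the same signature. Values are recomputed in $\Z^3$. A recombination is \emph{$\mu$-short} if no signature occurs more than $\mu$ times on a path.

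\begin{lemma}\label{lem:prune}
In a $\mu$-short recombination, replace each input $s$ by any $s'\ge\min(s,\theta_0+M)$. Then the value of each copy of $v$ is at least $H$ on $\On(v)$, and at least $x_v$ elsewhere.
\end{lemma}
\begin{proof}
We use induction on the height. If $i$ belongs to no $\On(w)$ for $w$ a child of $v$, then the value in coordinate $i$ is at least $\min(x_v(i),\theta_0)$. Otherwise, follow $i$ down to a copy of a node where it was added, say with threshold $\theta_j$. The value there is at least $\theta_j$. The path has at most $\mu L_{j+1}$ edges, and each loses at most $M$.
\end{proof}

A $1$-short recombination is called \emph{pruned}. Pruning a whole run shows that every reachable state has a configuration of cost $2^{M^{O(1)}}$.

\section{Good Configurations}\label{sec:good}

A number is \emph{static} if it is bounded by an elementary function of $M$ and of the number $n$ of labels in use. In particular, it depends neither on the run nor on the parameters $N,K\ge2$ below. We write $\poly(a)$ for a bound $a^e$ with $e\le2^{N^s}$ and $s$ static.

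\begin{definition}\label{def:good}
A \emph{$(K,B,E)$-chart} of $q(x)$ is a decomposition $x=b+\sum_j\nu_jp_j$ with the following properties.
\begin{itemize}
\item The base $b\in\Z^3$ and the \emph{periods} $p_j\in\N^3$ have norm at most $K$. The periods are linearly independent, and the $\nu_j\ge B$ are integers.
\item If $\rho\ge K$ and $\rho^E\le t\le B$, then $q(b+\sum_jt_jp_j)$ has cost at most $t^E$ for all integers $t_j\in[t,\rho t]$.
\end{itemize}
The configuration is \emph{$N$-good above $K$} if, for all \emph{scales} $K_0,\dots,K_N$ with $K_0\ge K$ and $K_{i+1}\ge K_i^2$, it has a $(K_i,K_{i+1},2^N)$-chart for some $i<N$.
\end{definition}

Goodness is preserved when $N$ or $K$ increases. A configuration of cost at most $K$ is $N$-good above $K$. Being $N$-good above $K^{2^j}$ implies being $(N+j)$-good above $K$. Hence, at the price of replacing $N$ by $N^s$ with $s$ static, we may replace $K$ by $\poly(K)$. In particular, we may assume that $K$ exceeds any given static number.

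\subsection{Windows}

To prove that a configuration is $N^s$-good, we are given a sequence of scales. We maintain a \emph{window}, which is an interval of this sequence. A number is \emph{small} if it is at most the first scale of the window, and \emph{large} if it is at least the last one. A vector, a linear form or a subspace is small if it is described by integers of small absolute value. Shrinking the window preserves both properties. We shrink it in four ways.
\begin{enumerate}
\item[(W1)] Keeping one half of the window makes a given number either small or large. We say that we \emph{decide} this number.
\item[(W2)] After dropping $j$ scales at each end, the $2^j$-th powers of the numbers that were small are small, and the $2^j$-th roots of those that were large are large.
\item[(W3)] A given $N$-good configuration gets a chart with $K$ small and $B$ large. For this, apply the definition to $N+1$ evenly spaced scales, which divides the length of the window by $N$.
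\item[(W4)] After dropping $j$ scales at the top, the last scale is a large number whose $2^j$-th power is at most every number that was large before. We call it \emph{intermediate}.
\end{enumerate}
Each proof below performs a static number of these operations. In each of them, $j$ and the goodness parameter are at most a static power of $N$. Hence $N^s$ scales suffice for some static $s$. We use (W2) silently. To handle an unbounded family of numbers, we decide its maximum.

The letters $\rho$ and $t$ denote parameters as in Definition~\ref{def:good}, for the final window and with $E=2^{N^s}$. So $\rho$ bounds all small numbers, and $t$ exceeds any $\poly(\rho)$ that we need. A number is \emph{of order $t$} if it lies in $[t/\rho^c,t\rho^c]$ for a static $c$. A configuration is \emph{cheap} if its cost is $\poly(t)$. In a chart obtained earlier in the proof, any coefficients of order $t$ give a cheap configuration, by using the parameters $\rho^{2c}$ and $t/\rho^c$. We may also take $\rho$ and $t$ themselves small, in which case cheap means of small cost.

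\subsection{Versions and Proxies}

Let $z\in\N^k$, with $k$ static, solve a given system of small linear equations. Write $z$ as a convex combination of vertices plus at most $k$ multiples of extreme rays. Deciding the coefficients and rounding them down gives
\begin{equation}\label{eq:shrink}
z=z_0+\textstyle\sum_j\nu_jh_j .
\end{equation}
Here $z_0\in\N^k$ is a small solution, the $h_j\in\N^k$ are small solutions of the homogeneous system, and the $\nu_j$ are large. In particular, each entry of $z$ is now small or large. A \emph{version} of $z$ is a solution in $\N^k$ that agrees with $z$ on its small entries and is of order $t$ on its large ones. Congruences and linear forms are preserved by adding variables.

\begin{lemma}\label{lem:version}
Let $x$ consist of three entries of $z$, and suppose $q(x')$ is cheap for every version $z'$. Then $q(x)$ has a chart whose periods are parts of homogeneous solutions.
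\end{lemma}
\begin{proof}
Projecting~\eqref{eq:shrink} gives $x=b+\sum\nu_jp_j$, and all coefficients of order $t$ give cheap configurations. It remains to make the periods independent. By Carath\'eodory's theorem, $x=b'+\sum_{j\in I}\nu'_jp_j$ with independent $p_j$, small $b'$ and large $\nu'_j$. Apply~\eqref{eq:shrink} to the equation that links $\nu$ and $\nu'$. We get a small solution $(\nu^0,\nu'^0)$ and a small homogeneous solution $(h,h')$ with positive entries. For all $\tau$,
\[
b'+\sum_{j\in I}t_jp_j=b+\sum_j(\nu^0_j+\tau h_j)p_j+\sum_{j\in I}(t_j-\nu'^0_j-\tau h'_j)p_j .
\]
If $t_j\in[t,\rho t]$ and $\tau=\lfloor t/2\rho\rfloor$, then every $p_j$ has a total coefficient of order $t$ on the right.
\end{proof}

In particular, if a good configuration is within small distance of a small subspace, its chart can be chosen with periods in that subspace. The next lemma needs no window in its statement, so it applies to arbitrarily many configurations at once.

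\begin{lemma}\label{lem:proxy}
Let $q(x)$ be $N$-good above $K$. Take a modulus $m\le K$ and a list of at most ten integer forms of norm at most $K$, including the three coordinates. There is $x'\le x$ such that
\begin{itemize}
\item $q(x')$ has cost $K^{2^{O(N^2)}}$ and $x'\equiv x\pmod m$, and
\item for each listed form $f$, the values $f(x)$ and $f(x')$ are equal, or both above $K$, or both below $-K$.
\end{itemize}
\end{lemma}
\begin{proof}
Use $O(N^2)$ of the scales $K^{2^i}$ and take a chart. Apply~\eqref{eq:shrink} to the tuple made of $x$, the coefficients of the chart, the quotients of $x$ by $m$ and the numbers $|f(x)|$. Replace every $\nu_j$ by the same small $t$.
\end{proof}

We call $x'$ a \emph{proxy} of $x$. If $\|x\|\le K$ then $x'=x$, so the lemma bounds the cost of $q(x)$ itself.

\subsection{Transmission}

A region \emph{transmits above $K$ with exponent $s$} if, for all $N$ and all $K'\ge K$, its nodes are $N^s$-good above $K'$ whenever its inputs are $N$-good above $K'$. We require this to remain true when further initial configurations are added to $\mathcal B$, without being counted in $M$. All our proofs have this property.

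A single node transmits with a constant exponent: apply Lemma~\ref{lem:version} to its vector and the charts of its children. A region made of $\ell$ layers, each a disjoint union of regions that transmit with exponent $s$, transmits with exponent $s^\ell$.

\begin{lemma}\label{lem:tiny}
Let $H\ge M$, and call \emph{tiny} the nodes of norm at most $H$ of a region $R$. If the components of non-tiny nodes transmit above $H$ with exponent $s$, then $R$ transmits above $H$ with exponent $O(s)$.
\end{lemma}
\begin{proof}
Let the inputs be $N$-good above $K\ge H$, and let $v$ be tiny. Declare the tiny proper descendants of $v$ to be initial configurations. The children of $v$ are then $N^s$-good and have norm at most $H+M$. By Lemma~\ref{lem:proxy}, $v$ has cost at most $P=K^{2^{O(N^{2s})}}$ in the extended system. Substituting a run for a leaf takes the maximum of the costs. So, by induction, every tiny node has cost at most $P$ in the original system.

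Now declare all tiny nodes initial. The resulting charts remain valid in the original system at all scales above $P$.
\end{proof}

\section{Narrow Regions}\label{sec:narrow}

Let $U$ be a line or a plane spanned by integer vectors of norm at most $K$. The \emph{offset} of a vector is its class modulo $U$.

\begin{definition}
A region is \emph{$K$-narrow} along $U$ if the following conditions hold.
\begin{enumerate}
\item Its nodes and inputs are within distance $K$ of $U$.
\item Deleting at most $K$ edges cuts it into paths, called \emph{stretches}, whose edges have only inputs as sides.
\item If $U$ is a plane, each node carries one of $n$ labels, and on each stretch the label determines the state and the offset.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:narrow}
Every $K$-narrow region transmits above $K$ with a static exponent.
\end{proposition}

The point is that the exponent does not depend on the number of stretches. In this section we fix a $K$-narrow region whose inputs are $N$-good above $K$. \emph{Good} means $N^s$-good for a static $s$. Proxies, charts and walks are chosen so that sides keep their offsets, and a walk is \emph{closed} if it returns to the same state and offset. We put $\Omega=U\cap\Q_{\ge0}^3$. All nodes and inputs are within distance $K^{O(1)}$ of $\Omega$.

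\subsection{Sketches and Rays}

\begin{lemma}\label{lem:sketch}
Take a modulus $m$, a level $H$ and $\mu$ marked nodes, including the top. There is $H'=(KmH\mu)^{O(1)}$ with the following property. Replace each input $s$ by a reachable $s'\ge\min(s,H')$ with the same state, offset and residue modulo $m$. Then we can erase parts of the stretches to obtain a run, called a \emph{sketch}, that keeps the marked nodes and at most $H'$ nodes of the region.

Each kept node $v$ has the same offset and residue as before, and a value at least $\min(x_v,H)$. This value is at least $H$ in every coordinate that reaches $H'$ at or below $v$ in the region.
\end{lemma}
\begin{proof}
Use the state, the offset and the residue as label, and also mark the ends of the stretches. Between consecutive marks, erase the loops between equal signatures. Then apply Lemma~\ref{lem:prune}.
\end{proof}

Unless stated otherwise we take proxies for $s'$, so a sketch has cost $\poly(KmH\mu)$. An input with a chart may instead be replaced by a point of its chart, with small coefficients congruent to the original ones modulo $m$.

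\begin{lemma}\label{lem:ray}
Proposition~\ref{prop:narrow} holds when $\Omega$ is contained in a ray.
\end{lemma}
\begin{proof}
We may assume that $U$ is spanned by some $w\in\N^3$. Color each node by its state and offset. Cycles have effects in $U$, and the coordinates outside the support of $w$ are determined by the color. So there is $h=K^{O(1)}$ such that, from a node of norm at least $h$, every simple cycle through its color runs upwards, and every decreasing one runs downwards.

We first bound costs. Suppose $\|x_v\|\ge h$ and the color of $v$ lies on a decreasing simple cycle of its stretch, with effect $-\sigma$. A sketch with modulus $\|\sigma\|$ and level $\|x_v\|$ reaches $x_v+\N\sigma$, and the cycle leads from there to $x_v$. So $v$ has cost $\poly(K+\|x_v\|)$. From any other node, go down until reaching such nodes or inputs. By cycle erasure, the norm grows by at most $K^{O(1)}$ on the way. Hence the same bound holds for every node.

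Now decide the norm of a node $x$. If it is small, then $x$ has a chart with no period. Otherwise, decide the largest input below $x$. If that input is large, let $p$ be the period of its chart. If it is small, some stretch has a large increase. That stretch has an increasing simple cycle at a node of norm at least $h$, and we let $p$ be its effect. In both cases, take a sketch with modulus $\|p\|$ that keeps this place, and let $b$ be its value. Then $x\in b+\N p$, and $b+\tau p$ is cheap for all $\tau$ of order $t$.
\end{proof}

From now on $\Omega$ has dimension two. Each of its two extreme rays is cut out by a coordinate. After renumbering, the first two coordinates, called the \emph{counters}, identify $U$ with $\Q^2$ and $\Omega$ with the quadrant. The \emph{slope} of $r\in\Omega\setminus\{0\}$ is $r(2)/r(1)\in[0,\infty]$. We call $r$ \emph{horizontal} if its slope is $0$ and \emph{vertical} if it is $\infty$.

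For a fixed offset, the third coordinate is a nondecreasing affine function of the counters. Consider a vector $y$ with the offset of some node. There is $h=K^{O(1)}$ such that $y\ge0$ whenever both counters are at least $h$. If $y(1)\ge h$, then $y\ge0$ is equivalent to $y(2)\ge\gamma$, where $\gamma$ depends only on the offset. This gives the following \emph{rotation rule}.
\begin{quote}
A cycle whose effect on counter 2 is nonnegative can be iterated from the position where $y(2)-\gamma$ is least, starting from any nonnegative vector with the right offset, as long as counter 1 stays above $h$.
\end{quote}
Loops and simple cycles refer to the $n$ labels, unless other colors are named. The \emph{cycles of a loop} are all the simple cycles formed by its edges. Every statement about the two counters has a symmetric counterpart.

\subsection{Growth Without Pumping}

Fix $H_0=\poly(K)$ and $H_1=\poly(H_0)$, big enough for the next proof. A node $v$ is a \emph{source} if a closed walk of size at most $H_1$ leads from $x_v$ to $x_v+\sigma$ for some $\sigma\in\Omega\setminus\{0\}$. It is a \emph{sink} if such a walk leads from $x_v+\sigma$ to $x_v$.

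We read loops upwards or downwards, and effects are negated in the second case. A \emph{transfer} from counter $i$ is a cycle that removes $a>0$ from counter $i$ and adds $b>0$ to the other counter. Its \emph{rate} is $b/a$.

\begin{lemma}\label{lem:loop}
Consider a loop from $y$ to $y'$ that is read upwards and has no source, or is read downwards and has no sink. Suppose no edge increases a counter by more than $B\ge M$. For every $\omega'\in\Q_{\ge0}^2$ there is $\omega\ge\omega'$ with
\[
\omega'\cdot y'\le\omega\cdot y+\|\omega\|(BH_1)^{O(1)} .
\]
Each $\omega(i)$ is either $\omega'(i)$, or $\omega'(3-i)$ times the rate of a transfer of the loop from counter $i$.
\end{lemma}
\begin{proof}
Suppose first that no node has both counters at least $H_0$. Consider the longest final part of the loop on which counter 1 is at least $H_1$. Counter 2 is below $H_0$ there, so we add it to the colors. A simple cycle that increased counter 1 would give a source or a sink, after replacing its sides by proxies. Hence $y'(1)\le y(1)+(BH_1)^{O(1)}$. The same holds for counter 2, and we take $\omega=\omega'$.

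Now suppose some node has both counters at least $H_0$. Then no combination of cycles is positive on both counters. Indeed, such a combination could be chosen with $\poly(K)$ terms and with proxies as sides. Upwards this follows from Lemma~\ref{lem:few}, and downwards from the fact that proxies are no larger than the sides they replace. Repeating its cycles often enough to pay for the paths that join them would make that node a source or a sink.

Let $r_i$ be the largest rate of a transfer from counter $i$, or $0$ if there is none. We have just seen that $r_1r_2\le1$. Put $\omega(i)=\max(\omega'(i),r_i\omega'(3-i))$. Then $\omega\cdot z\le0$ for the effect $z$ of every cycle, unless $z$ is horizontal or vertical. If there is no such exception, we are done.

Say some cycle is horizontal. Then no cycle increases counter 2, which therefore stays below $y(2)+nB$. Consider again the final part on which counter 1 is at least $H_1$, or just the last node if that part is empty. Its first node is at most $y+(BH_1)^{O(1)}$ on both counters. By the rotation rule, cycle erasure on this part yields no horizontal cycle. The inequality follows.
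\end{proof}

Applying the lemma to successive loops produces weights that are products of rates of transfers in alternating directions. Deleting two consecutive transfers whose rates have product at most $1$ does not decrease the total product. When no such pair is left, we call the sequence \emph{amplifying}.

\begin{lemma}\label{lem:amp}
Let $c_1,\dots,c_R\in\Z^2$ be the effects of an amplifying sequence. Suppose they have norm at most $\kappa$ and the product of their rates is $G>\kappa$. There is $m\le\kappa^2$ such that every $y\in m\N^2$ with $\|y\|\le G$ can be written as $\sum_jn_jc_j$ with $n_j\in\N$ and with all partial sums at least $-(R\kappa)^{O(1)}$.
\end{lemma}
\begin{proof}
We have $R\ge2$. Let $m=|\det(c_1,c_2)|$. Put $y_R=y$ and $y_{j-1}=y_j-n_jc_j$, where $n_j$ is the largest multiple of $m$ that keeps $y_{j-1}\ge0$. This step leaves less than $m\kappa$ on one counter and moves the rest to the other, divided by the rate of $c_j$. The product of the first $j$ rates is at least $1/\kappa$ for every $j$. Hence
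\[
\|y_0\|\le(\kappa+1)\|y\|/G+Rm\kappa^2 .
\]
The cone spanned by $c_1$ and $c_2$ contains the quadrant, and $y_0\in m\N^2$. So $y_0=nc_1+n'c_2$ with $n,n'\in\N$ at most $(R\kappa)^{O(1)}$. Add $n$ to $n_1$ and $n'$ to $n_2$. The partial sums are $y_1-n'c_2$ and $y_2,\dots,y_R$.
\end{proof}

\subsection{Cones}\label{sec:cones}

\begin{lemma}\label{lem:cone}
Let $q(x)$ be the top of the region, and take a window. Either $q(x)$ has a chart, or there are a small modulus $m$ and small independent $r^-,r^+\in\Omega$ with the following properties. Write the counters of a vector $y$ as $a^-(y)r^-+a^+(y)r^+$.
\begin{enumerate}
\item If $y$ has the same offset and residue modulo $m$ as $x$, and both $a^-(y)$ and $a^+(y)$ are of order $t$, then $q(y)$ is cheap.
\item Either $r^+$ is vertical or $a^-(x)$ is large. Either $r^-$ is horizontal or $a^+(x)$ is large.
\end{enumerate}
\end{lemma}

The rest of this subsection proves the lemma.

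\paragraph{Width.}
The \emph{width} of a node is the least $\Theta$ such that the node and its children are within distance $\Theta$ of a common ray, spanned by an integer vector of $\Omega$ of norm at most $\Theta$. Decide the largest width $\Theta$.

Suppose it is small. Above some norm $\Theta^{O(1)}$, a vector is close to only one such ray. So each component of the nodes above this norm is narrow along a line. Lemmas~\ref{lem:ray} and~\ref{lem:tiny} then give a chart of $q(x)$.

Assume from now on that some node $v_0$ has large width. Choose an intermediate number $B$, so that this width exceeds all the bounds $B^{O(1)}$ below.

\paragraph{Boosts.}
We will modify a sketch, whose marks, level and modulus $m$ are chosen at the end. The \emph{surplus} of a node is the amount added to its value. A \emph{boost} at $v$ is a small integer vector $r\in\Omega\setminus\{0\}$, together with a way of modifying the sketch at a static number of marks at or below $v$. The modification takes integers $\tau$ and $\tau'\in m\N$ of order $t$. It uses cheap sides and leaves a surplus in $\Omega$ at every node of the sketch. The surplus at $v$ is $\tau r+e$, where $e\in\Omega\cap m\Z^3$ does not depend on $\tau$ and $\|e\|/\tau'$ is small.

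A boost at $v$ is a boost at all ancestors of $v$, and several boosts can be applied together. We obtain them in three ways.
\begin{enumerate}
\item[(B1)] The closed walk at a source is a boost. So is each period of the chart of a large input: add $\tau'$ to all coefficients, and $\tau$ more to that one.

\item[(B2)] Let $g$ be a boost at the bottom of a loop, with $g(1)>0$. Let a cycle of the loop have effect $z\in\Omega\setminus\{0\}$. Then the top of the loop has a boost at least as steep as $z$.

Take charts of the at most $n$ sides of the cycle. Small coefficients give a cycle of small size with effect $\hat z\in\Omega\setminus\{0\}$, and $z-\hat z$ is a combination of periods. Use $g$ to add at least $\tau'$ to counter 1. Insert $\tau'$ copies of $\hat z$ by the rotation rule, and add $\tau'$ to all coefficients in the first copy. Finally, use $\tau$ more times the steepest vector among $\hat z$ and the periods.

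\item[(B3)] Let $g$ be as in (B2), and let $g'$ be a boost of finite slope $\beta$ at the top of the loop. Let a cycle have effect $z$ with $z(1)<0$ and $\beta z(1)<z(2)$. Then the top of the loop has a vertical boost.

If $z(2)>0$, replace the sides by proxies, which preserves both signs. Apply $g$ with $|z(1)|\tau+\tau'$ in place of $\tau$, and insert $g(1)\tau$ copies of the cycle by the rotation rule. If $z(2)\le0$, the sides are small and $g'$ is positive on both counters. Proceed in the same way with $g'$, at the top of the loop. The surplus $\tau'g'$ pays for $m$ copies of a closed walk that visits the cycle.
\end{enumerate}
Any two independent boosts $r^-,r^+$ at the top satisfy item~1 of the lemma. Indeed, choose $m$ with $U\cap m\Z^3\subseteq\Z r^-+\Z r^+$. Choose $\tau'$ of order $t$ but much smaller than $a^\pm(y)$. Then solve for the two values of $\tau$.

\paragraph{Nodes without a seed.}
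A \emph{seed} is a source, or a node with an input of norm at least $B$. A node is \emph{seeded} if there is a seed at or below it.

\begin{claim}
Either the lemma holds with $r^-$ horizontal and $r^+$ vertical, or every unseeded node has norm $B^{O(1)}$.
\end{claim}
\begin{proof}
Call a node \emph{rich} if each counter reaches $B$ somewhere at or below it in the region. If counter 2 stays below $B$ under an unseeded node, then Lemma~\ref{lem:loop} with $\omega'=(1,0)$ shows that each loop adds only $B^{O(1)}$ to counter 1. So unseeded nodes that are not rich have norm $B^{O(1)}$.

Let $v$ be unseeded and rich, and split the rich nodes below it into a small number of loops and single steps. Start with the weight $(1,1)$ at $v$ and propagate it down by Lemma~\ref{lem:loop}, passing it unchanged through single steps. We get $\|x_v\|\le G\cdot B^{O(1)}$, where $G$ is the product of the rates of an amplifying sequence along a path of rich nodes. This sequence has small length, and each rate is at most $B^2$. If $G\le B^4$ for every $v$, we are done. Otherwise, the sequence without its last transfer has product at least $B^2$. Decide the largest norm of a transfer in this shorter sequence.

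If it is small, mark the places of these transfers. A sketch can keep both counters above any given small level at rich nodes. So Lemma~\ref{lem:amp} lets us add every vector of $\Omega\cap m\Z^3$ of norm at most $B$.

If it is large, that transfer has a side that is large on one counter and small on the other. By (B1), this side gives a boost along one axis. The next transfer gives a boost along the other axis, by (B3).
\end{proof}

We assume the second alternative from now on.

\paragraph{Seeded nodes.}

\begin{claim}
Let $w$ be a seeded node at or below $v$, with a boost of finite slope $\beta_0$. Then $v$ has a boost whose slope $\beta$ is infinite or satisfies
\[
\beta x_v(1)-x_v(2)\ \ge\ \max\bigl(0,\ \beta_0x_w(1)-x_w(2)\bigr)-B^{O(1)} .
\]
\end{claim}
\begin{proof}
Cut the seeded nodes below $v$ at $w$ and at the lowest seeds, and split them into a small number of loops and single steps. For each cut node $u$, let $\beta_u$ be the maximum of $0$ and of the following numbers, taken at or below $u$:
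\begin{itemize}
\item the slopes of the cycles with effect in $\Omega\setminus\{0\}$,
\item the numbers $(s(2)-B)/(s(1)+B)$, for the inputs $s$ of single steps with $\|s\|\ge B$,
\item the number $\beta_0$, if $w$ is at or below $u$.
\end{itemize}
Below any given loop, a seed provides a boost $g$. If $g(1)=0$ we are done. Otherwise, (B1) and (B2) give a boost of slope at least $\beta_u$ at any one node $u$ of our choice. In particular, we may assume that $\beta_v$ is finite.

Suppose a loop with top $u$ has a cycle $z$ with $\beta_uz(1)<z(2)$. Then $z(1)<0$ by the definition of $\beta_u$, and (B3) gives a vertical boost.

Otherwise, put $\Phi_u=\beta_ux_u(1)-x_u(2)$. Since $\beta_u$ does not decrease upwards and counters are nonnegative, $\Phi$ does not decrease across a loop. At a single step, $\Phi_u$ is at least the sum of $\Phi$ over the seeded children, minus $(1+\beta_v)B^{O(1)}$. There is a small number of steps, so
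\[
\Phi_v\ge\max(0,\Phi_w)-(1+\beta_v)B^{O(1)} .
\]
Take a boost at $v$ of slope $\beta\ge\beta_v$. If $\beta$ is finite then it is small, and the inequality follows.
\end{proof}

\paragraph{End of the proof.}
The node $v_0$ is seeded because of its width. Apply the last claim to each of its seeded children, with a lowest seed as $w$, and apply (B1) to each of its inputs of norm at least $B$. Let $\beta_0$ be the largest slope obtained. If $\beta_0$ is finite, every child $y$ of $v_0$ satisfies $\beta_0y(1)-y(2)\ge-B^{O(1)}$. These numbers cannot all be $B^{O(1)}$, by the width of $v_0$. So $\beta_0x_{v_0}(1)-x_{v_0}(2)$ exceeds our error terms.

Apply the claim once more, to the top, with $w=v_0$. We get a boost $r^+$ that is vertical or makes $r^+(2)x(1)-r^+(1)x(2)$ large. Symmetrically, we get a boost $r^-$ that is horizontal or makes $r^-(1)x(2)-r^-(2)x(1)$ large. In all cases $r^+$ is strictly steeper than $r^-$, and item~2 holds. This proves Lemma~\ref{lem:cone}.\qed

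\subsection{Exact Targets}

Lemma~\ref{lem:cone} only reaches vectors far from the axes. We now fix one counter, and then both.

A node is \emph{draining} if its counter 2 is at least $H_1$ and its label lies on a cycle of its stretch that decreases counter 2. Suppose $x$ is draining, $x(2)$ is small, and the second alternative of Lemma~\ref{lem:cone} holds. Then $r^-$ is horizontal. Let $z$ be the effect of the cycle, with proxies as sides. Take any $x'$ with the offset and residue of $x$, with $x'(2)=x(2)$, and with $x'(1)$ of order $t$. For a multiple $\tau$ of $m$ of order $t$ but much smaller than $x'(1)$, item~1 applies to $x'-\tau z$. The cycle leads from there to $x'$. Hence
\begin{equation}\label{eq:drain}
\text{every such }x'\text{ is cheap.}
\end{equation}
Moreover, by cycle erasure, counter 2 grows by at most $\poly(K)$ when we go down from any node to the first draining nodes.

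\begin{lemma}\label{lem:one}
For every node $q(x)$ and all $m,H$, there is $q(x')$ of cost $\poly(K+m+H+x(2))$ with the offset of $x$ and with $x'\equiv x\pmod m$, $x'(2)=x(2)$ and $x'\ge\min(x,H)$.
\end{lemma}
\begin{proof}
For a draining node, use the scales $(K+m+H+x(2))^{2^i}$ and a small $t$. Either a chart or~\eqref{eq:drain} gives $x'$. For any other node, the part above the first draining nodes is narrow along the horizontal line. Take a sketch of this part, using the first case for the draining nodes.
\end{proof}

\begin{lemma}\label{lem:cost}
Every node $x$ has cost $\poly(K+\|x\|)$.
\end{lemma}
\begin{proof}
\emph{Sinks.} Suppose a closed walk of size $h'$ leads from $x+\sigma$ to $x$, with $\sigma\in\Omega\setminus\{0\}$. We show that $x$ has cost $\poly(K+h'+\|x\|)$, by reaching $x+\N\sigma$ at that cost. If $\sigma$ is horizontal or vertical, use Lemma~\ref{lem:one}. Otherwise apply Lemma~\ref{lem:cone} with the scales $(K+h'+\|x\|)^{2^i}$, so that $x$ is small. A chart bounds the cost of $x$ directly. In the other alternative $r^-$ and $r^+$ are the two axes, and item~1 applies to $x+tm\sigma$.

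\emph{Strips.} Consider a subregion with top $x$ in which every node has a counter below some $H$. Suppose the lemma holds for its inputs. Then $x$ has cost $\poly(K+H+\|x\|)$. To see this, stop at the nodes that have a closed walk as above of size $\poly(K+H)$. As in the first case of Lemma~\ref{lem:loop}, counters grow by at most $\poly(K+H)$ on the way down. We keep this part of the run and replace the subtrees below it.

\emph{High nodes.} Let both counters of $x$ be at least $H_2=\poly(K)$, which is chosen below. Use the scales $(K+\|x\|)^{2^i}$. Consider the subregion that extends from $x$ down to the first sinks, these excluded. Decide the maximum of $\min(x_v(1),x_v(2))$ on it. If this maximum is small, the case of strips applies.

Otherwise, let $v$ attain it. Lemma~\ref{lem:loop}, applied downwards along the path from $x$ to $v$, gives an amplifying sequence of $K^{O(1)}$ transfers whose product is large. Read downwards, a cycle adds at most $nM$ to a counter. So all the rates lie between $1/nM$ and $nM$, and the transfers have static effects on the counters. The modulus $m$ of Lemma~\ref{lem:amp} is therefore static.

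Keep the places of the transfers on the path. Between them, erase the loops between nodes with equal state, offset and residue. Replace all sides by proxies or sketches modulo $m$. The resulting walk has size $\poly(K)$, independently of $x$. We choose $H_2$ so that this walk runs downwards from $x$ with the margin that Lemma~\ref{lem:amp} requires. It ends in a small vector $\tilde x$ with the offset and residue of $x_v$. Both counters of $x_v$ are large, so a sketch below $v$ reaches a small $x'\ge\tilde x$ with the same offset and residue. Lemma~\ref{lem:amp}, applied to $x'-\tilde x$, turns the walk into one that leads from $x'$ to $x$ at small cost.

\emph{Other nodes.} Apply the case of strips with $H=H_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
Decide the counters of a node $x$. If both are small, use Lemma~\ref{lem:cost}. If both are large, Lemma~\ref{lem:cone} gives a chart or makes both $a^\pm(x)$ large, and then Lemma~\ref{lem:version} gives a chart.

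Suppose $x(1)$ is large and $x(2)$ is small. If $x$ is draining, Lemma~\ref{lem:cone} and~\eqref{eq:drain} give a chart. So every draining node $y$ is good above $K+y(2)$. For any other $x$, the part above the first draining nodes is narrow along the horizontal line. Its parameter is small and its inputs are good above a small number, so Lemma~\ref{lem:ray} applies.
\end{proof}

\section{Arbitrary Runs}\label{sec:general}

\begin{definition}
Let $W$ be a subspace of dimension $k\le2$, spanned by integer vectors of norm at most $K$. A region is a \emph{$k$-region} along $W$ if its nodes are within distance $K$ of $W$, and each carries one of $n$ labels that determines its state and its class modulo $W$. A \emph{$3$-region} is a whole run, labeled by its states, with $W=\Q^3$.
\end{definition}

\begin{proposition}\label{prop:main}
Every $k$-region transmits above $K$ with a static exponent.
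\end{proposition}

We use induction on $k$ and, for $k=2$, a second induction on $n$. For $k=0$, all nodes have norm at most $K$ and Lemma~\ref{lem:tiny} applies. Let $k\ge1$. A coordinate is \emph{free} if it does not vanish on $W$. The other coordinates are determined by the label. We will use the following observation.
\begin{equation}\label{eq:unfold}
\parbox{0.85\textwidth}{If a free coordinate is statically bounded on a subregion, adding it to the labels makes this subregion a $(k-1)$-region.}
\end{equation}

\subsection{Pieces}

We first treat, as single nodes, the nodes that have no child in the region, and we turn them into inputs. All inputs are now within distance $K^{O(1)}$ of $W$.

Fix a static number $H_\star$, chosen in Section~\ref{sec:walls}. The \emph{type} of an edge of the region consists of its two labels, its rule, the position of the child, and $\min(s,H_\star)$ where $s$ is its side. Let $T(v)$ be the set of types in the subtree of $v$, seen as a graph on the labels. A \emph{piece} is a maximal connected set of nodes that have the same graph $T(v)$ and whose labels lie in one strongly connected component $G$ of this graph.

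Order the pieces by $|T(v)|$, and then by the height of $G$ among the components. This gives a static number of layers. So we fix one piece and assume that the inputs of the region, and all nodes in earlier layers, are $N$-good above $K$. We must show that the nodes of the piece are good.

For each type in $G$, consider a lowest edge of this type below the top of the piece. Its side is an input or lies in an earlier layer, so it has a proxy. Hence each type has a \emph{standard side} of cost $\poly(K)$, with the prescribed truncation $\min(s,H_\star)$ and the right class modulo $W$.

From now on, walks follow the graph $G$ and their sides keep their classes modulo $W$. Thus closed walks have effects in $W$, and only free coordinates can become negative. A \emph{connector} is a simple path of $G$ with standard sides.

\subsection{Cycle Decomposition}

Fix a node $v$ of the piece, put $x=x_v$, and let $S$ be the part of the piece at or below $v$. We consider recombinations of $S$ with $\mu=1$ and a static level $H$, chosen in Section~\ref{sec:pump}. If a free coordinate stays below $\theta_0$ on $S$, then $v$ is good by~\eqref{eq:unfold}. We assume the contrary. By Lemma~\ref{lem:prune}, a pruned recombination with the signature of $v$ is then at least $H$ on all free coordinates.

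A \emph{pruned edge} is an edge of $S$ whose side, if it lies in $S$, is replaced by a pruned recombination with the same signature. Let $Z$ be the set of simple cycles of labels made of pruned edges. We identify cycles with their effects. Each of them involves a static number of inputs. Replacing these inputs by proxies gives a cycle of size at most some $\kappa=\poly(K)$, whose effect is no larger.

Any recombination can be pruned bottom-up: whenever a node has the signature of one of its remaining descendants, remove the closed walk between them. This gives
\begin{equation}\label{eq:dec}
\text{value of the recombination}=u+z_1+\dots+z_\ell ,
\end{equation}
where $u$ is pruned and has the same signature, and $z_j\in Z$. Each input occurs in one of the terms.

\begin{lemma}\label{lem:cons}
If no vector of $W$ is positive on the free coordinates, then $v$ is good.
\end{lemma}
\begin{proof}
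Here $k\le2$. Suppose a node of $S$ has two children in $S$. Start from a pruned recombination with the signature of $v$, and follow a connector to the label of one child. The result exceeds $nM$ on the free coordinates. Use it as the side of the edge from the other child, and close this edge with a connector. The effect of this cycle lies in $W$ and is positive on the free coordinates, a contradiction. So $S$ is a path, it is narrow along $W$, and Proposition~\ref{prop:narrow} applies.
\end{proof}

We assume from now on that $W$ has such a vector. Take a window. We choose at most three inputs of $S$, with charts, whose periods span a subspace $A\subseteq W$ such that every input is within small distance of $A$. To do so, start from $A=0$ and decide the largest distance of an input to $A$. If it is large, add that input and repeat. All pruned recombinations and all cycles of $Z$ are then within small distance of $A$.

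\subsection{Slabs}

A \emph{slab form} is a small integer form $\varphi$ such that $\varphi$ vanishes on $A$ but not on $W$, $\varphi$ is nonnegative on $Z$, and $\varphi(x)$ is bounded above by a small number.

\begin{lemma}\label{lem:slab}
If there is a slab form, then $v$ has a chart.
\end{lemma}
\begin{proof}
Let $U=W\cap\ker\varphi$. By~\eqref{eq:dec}, there is a small $D$ such that $\varphi\ge-D$ on all recombinations. Also by~\eqref{eq:dec}, pruning a side does not increase $\varphi$. So $\varphi$ is nonnegative on every cycle made of edges of $S$. Cycle erasure on the path from a node up to $v$ now shows that $|\varphi|$ is small on all of $S$. Shortest paths give small integers $c(\lambda)$, one for each label $\lambda$, such that $f(w)=\varphi(x_w)-c(\lambda_w)$ does not decrease upwards.

Call a node \emph{special} if its subtree in $S$ contains a node and a descendant of it with the same signature and different values of $f$. Suppose there are $\ell$ lowest special nodes. They are incomparable, so we can remove one such closed walk below each of them. This gives a recombination with $\varphi\le\varphi(x)-\ell$. Hence $\ell$ is small.

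Below a non-special node, $f$ takes at most $L_0$ values on each path. The components on which $f$ is constant are $(k-1)$-regions along $U$. They form a static number of layers, so the non-special nodes are good above a small number.

The special nodes form a tree with a small number of leaves, and $f$ changes a small number of times on each path. So this tree is narrow along $U$, and Proposition~\ref{prop:narrow} applies. If $U=0$, use Lemma~\ref{lem:tiny} instead.
\end{proof}

\subsection{Pumping}\label{sec:pump}

Decide the coordinates of $x$, and let $J$ be the set of its small free coordinates.

\begin{lemma}\label{lem:core}
There is $H^*=\poly(K)$, independent of the window, such that $v$ has a chart in each of the following cases.
\begin{enumerate}
\item[(a)] $J\neq\emptyset$, and no combination of simple cycles of $G$ of size at most $\kappa$ is negative on $J$.
\item[(b)] A walk of small size leads to $x$ from a vector that is at least $H^*$ on all free coordinates.
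\end{enumerate}
\end{lemma}
\begin{proof}
In case~(a), some small nonzero $p\ge0$ supported on $J$ is nonnegative on these cycles, and hence on $Z$. In~\eqref{eq:dec} for $S$, all terms have nonnegative products with $p$, and these products add up to the small number $p\cdot x$. So $p\cdot s$ is small for every input $s$, and $p$ vanishes on $A$. Thus $p$ is a slab form.

Now assume that (b) holds, that (a) fails, and that there is no slab form.

\emph{Two pumps.} Since (a) fails, every label has a closed walk of size $\kappa^{O(1)}$ whose effect is negative on $J$. We choose $H^*$ so that this walk runs downwards from any vector as in (b), even after a connector. Thus we may assume that the walk in (b) is closed. We call it the \emph{lift}, and we call the negative walk at the label of $v$ the \emph{backward pump}.

Let $J'$ be the set of free coordinates that vanish on $A$. The entries of $Z$ on $J'$ are small. If no combination of $Z$ were positive on $J'$, we would get a small $p\ge0$ such that $-p$ is a slab form. So Lemma~\ref{lem:few}, with proxies and connectors, gives a closed walk at the label of $v$ that is positive on $J'$. It has small size and length $(nM)^{O(1)}$. We call it the \emph{forward pump}. We choose $H$ larger than $M$ times its length plus $20nM$.

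\emph{Generators.} In~\eqref{eq:dec} for $S$, set aside at most three cycles so that they contain, together with $u$, the inputs that define $A$. Apply Carath\'eodory's theorem to the other cycles. Allowing empty cycles, we get
\[
x=u+z_1+z_2+z_3+\mu_4z_4+\mu_5z_5+\mu_6z_6,\qquad\mu_j\in\Q_{\ge0}.
\]
The \emph{trunk} is $u$ followed by one copy of each $z_j$, joined to the label of $v$ by connectors. It has a static number of inputs. Take charts for all of them, with periods in $A$, and treat their occurrences separately. For $j\ge4$, small coefficients in these charts turn $z_j$ into a cycle $\hat z_j$ of small size, and $z_j-\hat z_j$ is a combination of periods. Decide the $\mu_j$. Let $V$ be spanned by $A$ and by those $\hat z_j$ for which $\mu_j$ is large.

Both $x$ and the cycles of $Z$ have small images in $W/V$. If the images of $Z$ did not span $W/V$ as a cone, a separating form would be a slab form. So at most six of them do, by Steinitz's theorem on positive bases. Replace the inputs of these cycles by proxies with the same images. The \emph{generators} $g_j$ are the resulting cycles, the $\hat z_j$ with $\mu_j$ large, and the periods in the trunk. They span $W$. We claim that
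\begin{equation}\label{eq:gen}
x=b+\textstyle\sum_j\nu_jg_j\qquad\text{with $b$ small and all $\nu_j$ large integers.}
\end{equation}
The periods of $u,z_1,z_2,z_3$ and the chosen $\hat z_j$ already have large coefficients, and they span $V$. The other generators have nonnegative coefficients, and some small combination that uses each of them lies in $V$. Add an intermediate multiple of this combination, compensate on the first group, and round down. This proves~\eqref{eq:gen}.

\emph{Residues.} Let $\Lambda$ be the lattice spanned by the generators, and let $m$ be small with $W\cap m\Z^3\subseteq\Lambda$. Modulo $\Lambda$, the vector $x$ minus the trunk and the lift is an integer combination of cycles of $Z$ and of small closed walks. Modulo $m$, each cycle of $Z$ equals a cycle with proxies, and connectors vanish when repeated $m$ times. There are at most $m^3$ residues. So this class modulo $\Lambda$ is the effect of a closed walk of small size at the label of $v$, which we call the \emph{correction}.

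\emph{The run.} By Lemma~\ref{lem:version}, it suffices to reach $x'$ cheaply for every version $(x',\nu')$ of~\eqref{eq:gen}. Choose multiples $\tau$ and $R$ of $m$, close to $t/\rho^c$ and $\rho^{3c}$, for a big enough static $c$. Fix a small closed walk, the \emph{tour}, that visits all labels of $G$. The run consists of
\begin{enumerate}
\item the trunk, followed by $\tau$ forward pumps,
\item the correction, followed by $R$ tours among which the generating cycles are evenly distributed,
\item $\tau$ backward pumps, followed by the lift.
\end{enumerate}
If each generator is used $\nu'_j$ times, the result differs from $x'$ by a vector of $\Lambda$ whose norm is at most $\tau+R$ times a small number. We remove this difference by changing the $\nu'_j$, and they remain of order $t$. So the inputs of the trunk are cheap.

The trunk is valid by Lemma~\ref{lem:prune} and the choice of $H$. The pumps are valid on $J'$ and on $J$, respectively, by construction. On the other free coordinates, the trunk and $x'$ are much larger than the total effect of the pumps. Thus part~2 starts and ends with all free coordinates at least $\tau$. It stays within distance $\tau/2$ of the segment between its two ends, by the choice of $R$. So the whole run is valid, and $x'$ is cheap.
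\end{proof}

\subsection{Walls}\label{sec:walls}

It remains to treat the nodes to which Lemma~\ref{lem:core} does not apply. Call a node \emph{tiny} if its norm is at most $H^{**}=(\kappa H^*)^c$, for a big enough constant $c$. In each dimension, we identify nodes that are good by Lemma~\ref{lem:core} and turn them into inputs. We then show that the remaining components of non-tiny nodes transmit with a static exponent. Lemma~\ref{lem:tiny} completes the treatment of the piece.

\paragraph{Dimension one.}
The line $W$ is spanned by a vector that is positive on the free coordinates. So every non-tiny node satisfies~(b), with the empty walk.

\paragraph{Dimension two.}
Nodes whose free coordinates are all at least $H^*$ are good. Any other non-tiny node is within distance $K^{O(1)}H^*$ of one of the two extreme rays of $W\cap\Q_{\ge0}^3$. A child exceeds its parent by at most $M$ in each coordinate, so each component of such nodes stays near one ray. Let $I$ be the set of free coordinates that vanish on this ray. On $W$ they are positive multiples of each other. The other free coordinates are at least $H^{**}/K^{O(1)}$.

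Call a label \emph{decreasing} if it lies on a simple cycle of size at most $\kappa$ that is negative on $I$. If there is no such label, all nodes of the component satisfy~(a). Assume that there is one. The sides of such a cycle are at most $nM$ on $I$. Put $H_3=2n^2M$, and call a node \emph{low} if one of its coordinates in $I$ is below $H_3$. A node that has a decreasing label and is not low satisfies~(b): run the cycle downwards $H^*$ times. We remove these nodes.

Take $H_\star>nM$. A simple cycle of edges of the piece that is negative on $I$ remains so with standard sides, so its labels are decreasing. In the remaining components, consider a path that goes down from a low node through nodes that are not low. It meets no decreasing label after its first node. By cycle erasure, the coordinates in $I$ grow by at most $(n+1)M$ along it. Hence every node at or below a low node has a statically bounded coordinate in $I$. Recording this coordinate and its value in the label gives $1$-regions.

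The other nodes form $2$-regions with no decreasing label, hence with fewer than $n$ labels. Both layers transmit by induction.

\paragraph{Dimension three.}
Here $W=\Q^3$, so any reachable configuration with the right state can serve as a side. By the remark after Lemma~\ref{lem:prune}, any two labels of $G$ are joined by a walk of \emph{static} size. These are the borrowed side branches mentioned in the introduction.

Consider a non-tiny node $x$, and say that its third coordinate is the largest. This coordinate can pay for all the walks below. Call $x$ \emph{open} if a walk of size $\kappa^{O(1)}$ leads to it from a vector whose first two coordinates are at least a static number $H_3$.

\begin{claim}
If $H_3$ is big enough, open nodes are good.
\end{claim}
\begin{proof}
We assume that (a) fails and prove (b). Going downwards, we must raise the coordinates of $J\cap\{1,2\}$ from $H_3$ to $H^*$. We move between cycles by walks of static size.

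If there is one such coordinate, iterate a cycle that is negative on it. Its sides are at most $nM$ in that coordinate.

Let there be two. Suppose a cycle is negative on one of them and nonpositive on the other. Iterate it first, and then iterate a cycle that is negative on the other coordinate. If there is no such cycle, then two cycles have effects $(-a,b)$ and $(a',-b')$ on these coordinates, with positive integers such that $a'b<ab'\le(nM)^2$. Their sides are static on both coordinates. So they combine into a closed walk of static length that is negative on both, and we iterate this walk.
\end{proof}

Put $H_4=8nMH_3$ and $H_\star=H_4+M+1$.

\begin{claim}
Let $x$ be neither tiny nor open, with $x(1),x(2)\le H_3+M$. On a path down from $x$ in the piece, let $w$ be the first node at which one of these two coordinates exceeds $H_4$, say the first. Then the second coordinate is below $H_3$ at all nodes of the piece at or below $w$.
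\end{claim}
\begin{proof}
Down to $w$, standard sides have the same first two coordinates as the actual sides. Erase the loops between nodes that agree on the label and on these two coordinates. In this way, a walk of size at most $\kappa$ runs downwards from $x$ to the label and the first two coordinates of any given node of this path. Since $x$ is not open, no such node has both coordinates at least $H_3$.

Consider the final part of the path on which the first coordinate is at least $H_4/2$. The second coordinate is below $H_3$ there, so we add it to the colors. Cycle erasure yields a cycle that runs downwards from a node of this part, raises the first coordinate and preserves the second.

Suppose the second coordinate reaches $H_3$ below $w$. Iterate this cycle $\kappa^{O(1)}$ times. Then follow the path down to the first such node, erasing loops with respect to the label and the second coordinate, and using standard sides. This shows that $x$ is open, a contradiction.
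\end{proof}

By~\eqref{eq:unfold}, the part of the piece below a node as in this claim consists of two layers of $2$-regions.

Finally, a node that is neither tiny nor open has a coordinate below $H_3$. Go down from it for as long as this coordinate stays below $H_3$. This gives a $2$-region. At each of its inputs that lies in the piece, the coordinate is between $H_3$ and $H_3+M$. So such an input is tiny, or open, or as in the last claim. Hence every remaining component consists of at most three layers of $2$-regions.

\subsection{Wrap-Up}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We have shown that the nodes of each piece are good. It remains to check that the induction keeps the exponent elementary.

Let $s_k(n)$ be the exponent for $k$-regions with $n$ labels. A region has a static number of layers of pieces. Each piece uses a static number of window operations, of applications of Proposition~\ref{prop:narrow} and Lemma~\ref{lem:tiny}, and of layers of simpler regions. Regions of lower dimension have a static number of labels. Their subspaces may depend on the window, but this only changes the parameter $K$.

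So there is an elementary $C=C(n,M)$ such that $s_k(n)\le(Cs_{k-1}(C))^C$ for $k=1,3$, and
\[
s_2(n)\le\bigl(C\,s_1(C)\,s_2(n-1)\bigr)^C .
\]
The last recurrence gives $s_2(n)\le(Cs_1(C))^{(2C)^n}$. Hence $s_3$ is elementary.
\end{proof}

\begin{theorem}\label{thm:main}
There is an elementary function $f$ such that every reachable configuration $q(x)$ of a 3-BVASS $\mathcal B$ has cost at most $(2+\|x\|)^{f(|\mathcal B|)}$. Consequently, the reachability problem for 3-BVASS is decidable in elementary time.
\end{theorem}
\begin{proof}
A run with root $q(x)$ is a $3$-region with no input. By Proposition~\ref{prop:main}, $q(x)$ is $N$-good above $M$ for some $N$ that is elementary in $M\le2^{|\mathcal B|}$. Lemma~\ref{lem:proxy} with $K=M+\|x\|$ gives the bound. To decide reachability, saturate under the rules the finite set of configurations whose norm is within this bound.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

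Reachability for BVASS with at most three counters is elementary. For a fixed system, the counters that a run needs are polynomial in the target. The exponential forced by one component in Example~\ref{exa:exp} therefore cannot be iterated into a tower with three counters.

We have not tried to minimize the number of exponentials, and we do not determine the exact complexity. The proof uses the dimension in two places. Slabs are planar, which is what Proposition~\ref{prop:narrow} needs. Also, once one coordinate is big, at most two others remain to be raised in Section~\ref{sec:walls}.

\end{document}
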